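\documentclass[12pt]{amsart}
\usepackage{amssymb,amsmath,fullpage}

\newtheorem{theorem}{Theorem}[subsection]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}

\newcommand{\CC}{\mathbb C}
\newcommand{\X}{\mathcal X}
\newcommand{\Y}{\mathcal Y}
\newcommand{\HS}{\mathrm{HS}}
\newcommand{\id}{\mathrm{id}}
\newcommand{\Mult}{\mathrm{Mult}}
\newcommand{\stensor}{\mathbin{\bar{\otimes}}}

\begin{document}

\title{Quantum equality and Hilbert--Schmidt operators}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Kornell's theorem that a von Neumann algebra is hereditarily atomic exactly when its equality projection is nondegenerate is given a short proof. The range of that projection is identified with the space of Hilbert--Schmidt operators in the commutant, and the theorem is then read off from the spectral theorem for compact operators. As an application, the Kornell--Vaes axiomatization of discrete quantum groups is proved without tensor categories. Two of its hypotheses, hereditary atomicity and one of the two inverse axioms, are shown to be redundant.
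\end{abstract}

\maketitle

\section{Introduction}

\subsection{Equality}

This paper gives a short proof of the theorem that singles out the discrete quantum spaces among all von Neumann algebras. A von Neumann algebra is \emph{hereditarily atomic} if it is isomorphic to an $\ell^\infty$-direct sum of full matrix algebras; see \cite[Prop.~5.4]{Sets} for equivalent definitions. These algebras play the part of sets in the quantum predicate logic with equality that Kornell developed in \cite{Kornell}.

For any von Neumann algebra $M$, equality is represented in that logic by
$$
\delta_M=\bigwedge_{p}\,\bigl(1-p\otimes(1-p)\bigr)\in M\stensor M^{op},
$$
where $p$ ranges over the projections of $M$. The main theorem of \cite{Kornell} about this projection, its Theorem~1.1.1, says when it is large enough to deserve the name.

\begin{theorem}[Kornell; also \ref{main}]\label{intro.main}
The following conditions on a von Neumann algebra $M$ are equivalent:
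\begin{enumerate}
\item $(p\otimes p)\delta_M\neq 0$ for every nonzero projection $p\in M$;
\item $M$ is hereditarily atomic.
\end{enumerate}
\end{theorem}

The only earlier proof known to us \cite[App.~A.1]{Kornell} is measure-theoretic. It first shows that no normal state on the tensor square of a diffuse commutative von Neumann algebra is concentrated on the diagonal. This step uses the supports of the marginals, the faithfulness of product states and a limit over ever finer partitions of the identity. It then decomposes an algebra that has no matrix summand into pieces, each of which is known to contain a diffuse commutative subalgebra.

Our proof needs neither step. If $M$ acts on $H$, then $M\stensor M^{op}$ acts on the Hilbert--Schmidt operators on $H$, and $\delta_M$ projects onto those that commute with $M$. Such an operator is compact, so if it is nonzero, it yields a finite-dimensional invariant subspace and hence a matrix summand. Section \ref{equality} contains the whole argument.

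The ingredients are not new. The passage from an invariant Hilbert--Schmidt operator to a finite-dimensional subrepresentation is the classical argument in the theory of weak mixing; see \cite[App.~A.1]{BHV}. The description of projections in $M\stensor M^{op}$ as bimodules over the commutant is due to Weaver in finite dimensions \cite[Prop.~2.23]{Weaver}. The closest work is that of Daws \cite[sec.~4]{Daws}, who extends this description to all von Neumann algebras using Hilbert--Schmidt operators. He shows that passing from a quantum relation to its Hilbert--Schmidt part loses nothing over a sum of matrix algebras and can lose everything in general. Our contribution is to apply the classical argument to $\delta_M$ in this picture.

\subsection{Quantum groups}

The most substantial example in \cite{Kornell} is the axiomatization of discrete quantum groups, which Kornell conjectured and Vaes proved. We also simplify its proof.

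By a \emph{quantum monoid} we mean a von Neumann algebra $M$ together with unital normal $*$-homomorphisms $\Delta\colon M\to M\stensor M$ and $\varepsilon\colon M\to\CC$ such that
$$
(\Delta\otimes\id)\Delta=(\id\otimes\Delta)\Delta,
\qquad
(\varepsilon\otimes\id)\Delta=\id=(\id\otimes\varepsilon)\Delta.
$$
Let $e$ be the support projection of $\varepsilon$, and let $r=\Delta(e)$. The projection $r$ represents the relation $xy=1$. We say that the quantum monoid \emph{has right inverses} if $(p\otimes 1)r\neq0$ for every nonzero projection $p\in M$ and that it \emph{has left inverses} if $(1\otimes p)r\neq0$ for every such $p$. The first condition says that $1$ is the least projection $q$ with $r\leq q\otimes1$, which is how $(\forall x)(\exists y)\,xy=1$ is interpreted in \cite{Kornell}. The second condition is its mirror image.

\begin{theorem}[also \ref{groups}]\label{intro.groups}
The following conditions on a quantum monoid $(M,\Delta,\varepsilon)$ are equivalent:
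\begin{enumerate}
\item it has right inverses;
\item it has left inverses;
\item $M$ is hereditarily atomic, and $\Delta$ makes the algebraic direct sum of its matrix summands into a discrete quantum group.
\end{enumerate}
\end{theorem}

The theorem of Vaes assumes that $M$ is hereditarily atomic and states that (1) and (2) together are equivalent to (3) \cite[Thm.~4.7.5, Cor.~4.7.6]{Kornell}. Like Chirvasitu and Kornell \cite[Thm.~0.1]{CK}, we phrase it in terms of operator algebras; we have nothing to add to its translation into logical notation. We have not found the two redundancies in the literature, although a related discreteness result is known when an antipode is given \cite[sec.~1]{Notes}.

The proof in \cite{Kornell} shows that the representation category is rigid, applies Frobenius reciprocity, computes with the conjugate equations and finally invokes \cite[Thm.~3.4]{Discrete}. We work directly with $r$. Two ideas are borrowed. The operator $s$ in Proposition \ref{discrete} is the intertwiner that appears in Vaes's argument \cite[Lem.~4.7.2]{Kornell}; we observe that it is always Hilbert--Schmidt. The use of $\Delta(e)$ to invert the canonical maps is in the manner of Van Daele \cite{Discrete} and of Van Daele and Wang \cite[sec.~4]{VW}. In those papers, the canonical maps are assumed to take values in the algebraic tensor product, whereas here this has to be proved.

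The other theorem announced in the introduction of \cite{Kornell} is a rule for computing the diagonal quantifier. We verify it directly in the appendix, although the saving there is small. We do not revisit the remaining examples of \cite{Kornell}.

\subsection{Conventions}

We follow the notation of \cite{Kornell}. Thus, $L(H)$ is the algebra of bounded operators on $H$, the adjoint of $a$ is $a^\dagger$, and the spatial and algebraic tensor products are $\stensor$ and $\odot$. Inner products are linear in the second variable, and no separability is assumed.

A \emph{block} of $M$ is a nonzero central projection $z$ such that $zM$ is isomorphic to a full matrix algebra. Blocks are minimal central projections, so distinct blocks are orthogonal, and $M$ is hereditarily atomic if and only if its blocks sum to $1$.

We use the following textbook facts \cite{Takesaki}. The spatial tensor product does not depend on the faithful normal representations of its factors. An ultraweakly closed two-sided ideal of $M$ is of the form $(1-z)M$ for a central projection $z$. The slice maps $\omega\otimes\id$, for $\omega$ a normal functional, separate the points of a spatial tensor product.

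\section{equality}\label{equality}

We compute $\delta_M$ in subsection \ref{equality.A}, and we prove Theorem \ref{intro.main} in subsection \ref{equality.B}.

\subsection{The equality projection}\label{equality.A}

Let $M\subseteq L(H)$ be a von Neumann algebra. Its opposite acts on the dual space $H^*$ by transposition. We identify $H\otimes H^*$ with the Hilbert space $\HS(H)$ of Hilbert--Schmidt operators in the usual way, so that $M\stensor M^{op}$ acts by
$$(a\otimes b)s=asb.$$

\begin{lemma}\label{range}
The range of $\delta_M$ is $M'\cap\HS(H)$.
\end{lemma}

\begin{proof}
By definition, the range consists of those $s\in\HS(H)$ such that $ps(1-p)=0$ for all projections $p\in M$. The equations for $p$ and for $1-p$ together say that $ps=psp=sp$. Hence, $s$ is in the range if and only if it commutes with all the projections of $M$, that is, if and only if $s\in M'$.
\end{proof}

\subsection{Nondegeneracy}\label{equality.B}

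\begin{theorem}\label{main}
A von Neumann algebra $M$ is hereditarily atomic if and only if $(p\otimes p)\delta_M\neq0$ for every nonzero projection $p\in M$.
\end{theorem}

\begin{proof}
By Lemma \ref{range}, $(p\otimes p)\delta_M\neq0$ if and only if $psp\neq0$ for some $s\in M'\cap\HS(H)$.

Assume that $M$ is hereditarily atomic. We may take $M=\bigoplus_i L(X_i)$, acting on $H=\bigoplus_iX_i$, with each $X_i$ finite-dimensional. The projections $s_i$ onto the subspaces $X_i$ lie in $M'\cap\HS(H)$ and sum to $1$. Hence, if $p\neq0$, then $ps_ip\neq0$ for some $i$.

Assume that $M$ is not hereditarily atomic, and let $p\neq0$ be the complement of the sum of its blocks. Suppose that $t=psp$ is nonzero for some $s\in M'\cap\HS(H)$. Because $p$ is central, $t^\dagger t$ is a nonzero compact positive operator in $M'$. It has a nonzero eigenvalue, whose eigenspace is a finite-dimensional $M$-invariant subspace of $pH$. Let $X$ be a nonzero $M$-invariant subspace of $pH$ of least dimension. Restriction to $X$ is a normal irreducible representation $M\to L(X)$, and it is surjective because $X$ is finite-dimensional. Its kernel is $(1-z)M$ for a central projection $z$, so $zM\cong L(X)$. Thus, $z$ is a block, and $zp=0$. This is absurd, since $z$ and $p$ both act as the identity on $X$. Therefore, $(p\otimes p)\delta_M=0$.
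\end{proof}

\section{inverses}

Throughout this section, $(M,\Delta,\varepsilon)$ is a quantum monoid with $M\subseteq L(H)$, and we write $\Delta_2=(\Delta\otimes\id)\Delta$. The support projection $e$ of $\varepsilon$ is a block that satisfies $ae=\varepsilon(a)e$ for all $a\in M$, and $r=\Delta(e)$. Composing $\Delta$ with the flip of the two tensor factors gives the \emph{flipped} quantum monoid, in which left and right inverses are exchanged.

\subsection{Cancellation}

In an ordinary monoid, $yz=1$ implies $xyz=x$, and $xy=1=yz$ implies $x=z$. The next lemma gives the quantum forms of these two facts.

\begin{lemma}\label{identities}
For all $a\in M$,
\begin{gather}
\Delta_2(a)(1\otimes r)=a\otimes r=(1\otimes r)\Delta_2(a),\tag{$*$}\label{absorb}\\
(r\otimes1)(a\otimes r)=(r\otimes a)(1\otimes r).\tag{$**$}\label{slide}
\end{gather}
\end{lemma}

\begin{proof}
For all $x\in M\stensor M$, we have $x(1\otimes e)=(\id\otimes\varepsilon)(x)\otimes e=(1\otimes e)x$, as one checks on elementary tensors. Hence, $\Delta(a)(1\otimes e)=a\otimes e=(1\otimes e)\Delta(a)$. Applying $\id\otimes\Delta$, we obtain \eqref{absorb}. Symmetrically, $(r\otimes1)\Delta_2(a)=r\otimes a$. Thus, both sides of \eqref{slide} are equal to $(r\otimes1)\Delta_2(a)(1\otimes r)$.
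\end{proof}

\begin{lemma}\label{cancel}
If the quantum monoid has right inverses, then $a\mapsto(a\otimes1)r$ is injective on $M$, and $x\mapsto(x\otimes1)(1\otimes r)$ is injective on $M\stensor M$.
\end{lemma}

\begin{proof}
Let $p\in M$ be the projection onto $(\ker a)^\perp$. The operators $a\otimes1$ and $p\otimes1$ have the same kernel, so $(a\otimes1)r=0$ implies that $(p\otimes1)r=0$ and hence that $a=0$. If $(x\otimes1)(1\otimes r)=0$, then $((\omega\otimes\id)(x)\otimes1)r=0$ for every normal functional $\omega$. Thus, all the slices $(\omega\otimes\id)(x)$ vanish, and $x=0$.
\end{proof}

\subsection{Discreteness}

We now show that the existence of inverses forces equality to be nondegenerate.

\begin{proposition}\label{discrete}
If the quantum monoid has right inverses, then it has left inverses, and $M$ is hereditarily atomic.
\end{proposition}

\begin{proof}
Let $p\in M$ be a nonzero projection. Then $x=r(p\otimes1)$ is nonzero, so Lemma \ref{cancel} and equation \eqref{slide} give
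$$0\neq(r\otimes1)(p\otimes r)=(r\otimes p)(1\otimes r)=(r\otimes1)\bigl(1\otimes(1\otimes p)r\bigr).$$
In particular, $(1\otimes p)r\neq0$. Therefore, the quantum monoid has left inverses.

Because $(r\otimes1)(p\otimes r)\neq0$, there are vectors $\xi$ and $\eta$ in the range of $r$ such that $\langle\xi\otimes k\,|\,h\otimes\eta\rangle\neq0$ for some $h\in pH$ and $k\in H$. Define $s\in L(H)$ by
$$\langle k\,|\,sh\rangle=\langle\xi\otimes k\,|\,h\otimes\eta\rangle\qquad\text{for all }h,k\in H,$$
so that $sp\neq0$. In an orthonormal basis of $H$, the entries of $s$ are $s_{li}=\sum_j\overline{\xi_{ij}}\,\eta_{jl}$. By the Cauchy--Schwarz inequality, $\sum_{l,i}|s_{li}|^2\leq\|\xi\|^2\|\eta\|^2$, so $s\in\HS(H)$. Taking the matrix coefficient of \eqref{slide} between $\xi\otimes k$ and $h\otimes\eta$, we find that $\langle k\,|\,sah\rangle=\langle a^\dagger k\,|\,sh\rangle$ for all $a\in M$ and $h,k\in H$, so $s\in M'$.

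Thus, $s$ is in the range of $\delta_M$ by Lemma \ref{range}, and $(p\otimes p)s=sp\neq0$. By Theorem \ref{main}, $M$ is hereditarily atomic.
\end{proof}

\subsection{The canonical maps}

When $M$ is hereditarily atomic, we write $A$ for the algebraic direct sum of the algebras $zM$ over all blocks $z$. Then $A$ is an ideal in $M$, and $A\odot A$ is an ideal in $M\stensor M$. The central projections in $A$ are the finite sums of blocks, and they increase to $1$. The \emph{canonical maps} are the linear maps defined on $A\odot A$ by
$$T_1(a\otimes b)=\Delta(a)(1\otimes b),\qquad T_2(a\otimes b)=(a\otimes1)\Delta(b).$$

A \emph{discrete quantum group} \cite[Def.~2.3]{Discrete} is a nonzero algebraic direct sum $A$ of full matrix algebras with a $*$-homomorphism $\Delta\colon A\to\Mult(A\odot A)$ such that $T_1$ and $T_2$ are bijections of $A\odot A$ onto itself and such that for all $a,b,c\in A$,
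\begin{equation}\tag{\S}\label{coassoc}
(a\otimes1\otimes1)\,(\Delta\otimes\id)(T_1(b\otimes c))=(\id\otimes\Delta)(T_2(a\otimes b))\,(1\otimes1\otimes c).
\end{equation}

\begin{proposition}\label{canonical}
If $M$ is hereditarily atomic and the quantum monoid has left and right inverses, then $T_1$ is a bijection of $A\odot A$ onto itself.
\end{proposition}

\begin{proof}
\emph{The range of $T_1$ lies in $A\odot A$.} Because $A\odot A$ is an ideal, it is enough to consider $\Delta(a)(1\otimes b)$ for central projections $a,b\in A$. For each central projection $f\in A$, consider the map $y\mapsto(y\otimes f)r$ on the finite-dimensional space $bM$. The kernels of these maps decrease as $f$ increases, and their intersection is zero by Lemma \ref{cancel}. Hence, we may fix $f$ for which the kernel is zero. Slicing as in that lemma, we find that $x\mapsto(x\otimes f)(1\otimes r)$ is injective on $M\stensor bM$.

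The map $c\mapsto(a\otimes f)\Delta(c)$ is a normal $*$-homomorphism from $M$ to a finite-dimensional algebra. It sends the blocks to pairwise orthogonal projections, of which only finitely many can be nonzero. By normality, it vanishes at $c=1-g$ for some central projection $g\in A$. For this $c$ and for $x=\Delta(a)(c\otimes b)$, equation \eqref{absorb} gives
\begin{align*}
(x\otimes f)(1\otimes r)&=(1\otimes b\otimes1)\,(\Delta(a)\otimes f)\,(c\otimes r)\\
&=(1\otimes b\otimes1)\,(\Delta\otimes\id)\bigl((a\otimes f)\Delta(c)\bigr)\,(1\otimes r)=0.
\end{align*}
Thus, $x=0$, and $\Delta(a)(1\otimes b)=\Delta(a)(g\otimes b)\in A\odot A$.

\smallskip
\emph{The map $T_1$ is injective.} Suppose that $\sum_i\Delta(a_i)(1\otimes b_i)=0$ with the $a_i$ linearly independent. Applying $\Delta\otimes\id$ and multiplying on the left by $1\otimes r$, we obtain $\sum_ia_i\otimes r(1\otimes b_i)=0$ from \eqref{absorb}. Hence, $(1\otimes b_i^\dagger)r=0$ for each $i$, and $b_i=0$ by Lemma \ref{cancel} for the flipped quantum monoid.

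\smallskip
\emph{The map $T_1$ is surjective.} Let $I$ be the space of those $b\in A$ such that $a\otimes b$ is in the range of $T_1$ for all $a\in A$. It is a right ideal of $A$, because $T_1$ commutes with right multiplication in the second factor. Let $z$ be a block, let $a\in A$, and write $\Delta(a)(1\otimes z)=\sum_ia_i\otimes c_i\in A\odot A$. Note that $(1\otimes c)r=T_1(e\otimes c^\dagger)^\dagger$ is in $A\odot A$ for all $c\in A$. By \eqref{absorb},
\begin{align*}
a\otimes(1\otimes z)r&=\Delta_2(a)(1\otimes1\otimes z)(1\otimes r)\\
&=\sum_i(\Delta(a_i)\otimes c_i)(1\otimes r)
=(T_1\otimes\id)\Bigl(\sum_ia_i\otimes(1\otimes c_i)r\Bigr).
\end{align*}
Applying linear functionals to the third factor, we conclude that $(1\otimes z)r\in I\odot A$.

Suppose that $I\neq A$. Then for some block $w$, the right ideal $wI$ of the matrix algebra $wM$ is proper, so $pI=0$ for some nonzero projection $p\leq w$. Hence, $(p\otimes z)r=0$ for all blocks $z$, and $(p\otimes1)r=0$. This contradicts the existence of right inverses.
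\end{proof}

\begin{theorem}\label{groups}
The following conditions on a quantum monoid $(M,\Delta,\varepsilon)$ are equivalent:
\begin{enumerate}
\item it has right inverses;
\item it has left inverses;
\item $M$ is hereditarily atomic, and $(A,\Delta|_A)$ is a discrete quantum group.
\end{enumerate}
\end{theorem}

\begin{proof}
By Proposition \ref{discrete}, applied to the quantum monoid and to its flip, conditions (1) and (2) are equivalent and imply that $M$ is hereditarily atomic. Assume these conditions. By Proposition \ref{canonical}, $T_1$ is a bijection of $A\odot A$, and so is the corresponding map $T_1'$ of the flipped quantum monoid. Therefore, so is $T_2=JT_1'J$, where $J$ is the conjugate-linear involution $a\otimes b\mapsto b^\dagger\otimes a^\dagger$. Both sides of \eqref{coassoc} are equal to $(a\otimes1\otimes1)\Delta_2(b)(1\otimes1\otimes c)$. This proves (3).

Assume (3), and let $p\in M$ be a nonzero projection. For a block $z$ with $zp\neq0$, we have $(zp\otimes1)r=T_2(zp\otimes e)\neq0$. This proves (1).
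\end{proof}

For completeness, we deduce the one-to-one correspondence of \cite[Cor.~4.7.6]{Kornell}. This routine extension step is essentially the same as it is there.

\begin{corollary}
Let $M$ be a nonzero hereditarily atomic von Neumann algebra. Restriction to $A$ is a bijection from the quantum monoid structures on $M$ that have right inverses to the discrete quantum group structures on $A$.
\end{corollary}

\begin{proof}
By Theorem \ref{groups}, it remains to show that each discrete quantum group $(A,\Delta)$ extends to a unique quantum monoid. For blocks $z$ and $w$, the map $a\mapsto(z\otimes w)\Delta(a)$ is a $*$-homomorphism from $A$ to the matrix algebra $zM\odot wM$. It vanishes on all but finitely many blocks, so it extends uniquely to a normal $*$-homomorphism on $M$, which is unital because $T_1$ is surjective. These extensions together form a unital normal $*$-homomorphism $\Delta\colon M\to M\stensor M$.

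By \cite[sec.~3]{Multiplier}, there is a homomorphism $\varepsilon\colon A\to\CC$ such that
$$(\varepsilon\otimes\id)(T_1(a\otimes b))=ab=(\id\otimes\varepsilon)(T_2(a\otimes b))\qquad\text{for all }a,b\in A.$$
Being nonzero, it is the projection onto a one-dimensional summand, so it extends to a unital normal $*$-homomorphism $M\to\CC$. These identities and \eqref{coassoc} say that the quantum monoid axioms hold on $A$ after multiplication by arbitrary blocks. Hence, they hold on $A$, and by normality, they hold on $M$. Any other counit $\varepsilon'$ satisfies $\varepsilon'=(\varepsilon\otimes\varepsilon')\Delta=\varepsilon$.
\end{proof}

\appendix
\section*{appendix}
\setcounter{section}{1}
\setcounter{subsection}{0}

\subsection{The diagonal quantifier}

We recall the definitions that are needed to state \cite[Thm.~1.2.1]{Kornell}. A \emph{quantum set} is given by a set of nonzero finite-dimensional Hilbert spaces, its \emph{atoms}. Products and duals of quantum sets are formed by tensoring and dualizing atoms. A \emph{predicate} $P$ assigns a subspace $P(X)\leq L(X,\CC)$ to each atom $X$. Products of predicates and the operations $\neg$, $\wedge$ and $\vee$ are computed atom by atom, $\top$ is the largest predicate, and $P\to Q$ means $\neg P\vee(P\wedge Q)$. For a predicate $P$ on $\X\times\Y$, the predicate $\forall_\X P$ is the largest $R$ on $\Y$ with $\top\times R\leq P$.

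The equality predicate $E_\X$ on $\X\times\X^*$ is spanned by the evaluation functional $\epsilon_X$ on each atom $X\otimes X^*$, and it vanishes on the other atoms. For a predicate $P$ on $\X\times\X^*\times\Y$, joining the first two wires gives the predicate $Q=P\circ(E_\X^\dagger\times I_\Y)$ on $\Y$. Explicitly,
$$Q(Y)=\sum_XQ_X(Y),\qquad\text{where }Q_X(Y)=P(X\otimes X^*\otimes Y)\cdot(\epsilon_X^\dagger\otimes1).$$

\begin{proposition}[Kornell]
We have $\neg\,\forall_{\X^*}\forall_\X\bigl((E_\X\times\top)\to\neg P\bigr)=Q$, and the same holds with the two quantifiers exchanged.
\end{proposition}

\begin{proof}
Let $D=E_\X\times\top$, and let $S=\neg(D\to\neg P)=D\wedge(\neg D\vee P)$. On each atom, $S$ is the image of $P$ under the orthogonal projection onto $D$. On $X\otimes X^*\otimes Y$, this projection is
$$\varphi\mapsto(\dim X)^{-1}\,\epsilon_X\otimes\bigl(\varphi\cdot(\epsilon_X^\dagger\otimes1)\bigr).$$
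Thus, $S(X\otimes X^*\otimes Y)=\epsilon_X\otimes Q_X(Y)$, and $S$ vanishes on the other atoms. For either order of the quantifiers, a predicate $R$ on $\Y$ lies below $\forall\,\forall\,\neg S$ if and only if $\top\times\top\times R\perp S$. This holds if and only if $R(Y)\perp Q_X(Y)$ for all $X$ and $Y$, that is, if and only if $R\leq\neg Q$.
\end{proof}

\end{document}
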